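\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ev}{\operatorname{\mathbb{E}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\svt}{\mathrm{SVT}}
\newcommand{\sure}{\mathrm{SURE}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\bX}{\vc{X}}
\newcommand{\bY}{\vc{Y}}
\newcommand{\bH}{\vc{H}}
\newcommand{\bu}{\vc{u}}
\newcommand{\bv}{\vc{v}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Unbiased Risk Estimates for Spectral Estimators\\ from the Product Rule}
\author{Claude}
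\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Estimators that shrink the singular values of a noisy matrix are
  often tuned with an unbiased risk estimate, which rests on a
  divergence formula of Cand\`es, Sing-Long and Trzasko. This paper
  gives a one-page proof of that formula. At the matrix under study,
  the estimator agrees to first order with a linear combination of the
  maps $\bX\mapsto\bX(\bX^*\bX)^k$, and the divergence of these maps
  follows from the product rule. No singular value or singular vector
  is differentiated. The same calculation covers real and complex
  data, shrinkage rules that depend on the index of the singular
  value, and, for a common rule, repeated and vanishing singular
  values.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the problem of estimating a matrix $\bX^0\in\K^{m\times n}$,
where $\K$ is $\R$ or $\C$, from the observation
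\begin{equation}\label{eq:model}
  \bY=\bX^0+\vc{W}.
\end{equation}
Put $\beta=1$ if $\K=\R$ and $\beta=2$ if $\K=\C$. The $\beta mn$ real
coordinates of the noise $\vc{W}$ are independent
$\mathcal{N}(0,\tau^2)$ variables. We regard $\K^{m\times n}$ as a real
Euclidean space with inner product
$\iprod{\vc{A}}{\vc{B}}=\operatorname{Re}\operatorname{tr}(\vc{A}^*\vc{B})$
and norm $\|\cdot\|_F$. Differentiability means Fr\'echet
differentiability over $\R$, and the divergence of a map $f$ of this
space into itself is the trace of its differential:
\begin{equation}\label{eq:def-div}
  \dv f(\bX)=\sum_{\bH}\iprod{\bH}{\diff f_{\bX}[\bH]},
\end{equation}
where $\bH$ runs over any orthonormal basis. Since $\bY\mapsto\bY^*$ is
a real-linear isometry that exchanges left and right singular vectors,
we take $m\ge n$ throughout. For $m<n$, exchange $m$ and $n$ in the
formulas.

\subsection{Singular value thresholding}

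Write $\bY=\sum_{i=1}^n\sigma_i\bu_i\bv_i^*$ for a singular value
decomposition (SVD), with $\sigma_1\ge\dots\ge\sigma_n\ge0$. The matrix
is called \emph{simple} if the $\sigma_i$ are distinct. When $\bX^0$ is
close to having low rank, a standard estimator is singular value
thresholding at a level $\lambda>0$,
\[
  \svt_\lambda(\bY)=\sum_{i=1}^n(\sigma_i-\lambda)_+\,\bu_i\bv_i^*.
\]

\subsection{The SURE formula}

To choose $\lambda$ one needs to estimate the risk
$\ev\|\svt_\lambda(\bY)-\bX^0\|_F^2$ from the data. Stein's unbiased
risk estimate (SURE)~\cite{Stein81} does this, and here it reads
\begin{equation}\label{eq:sure-svt}
  \sure(\svt_\lambda)(\bY)=-\beta mn\tau^2+\sum_{i=1}^n\min(\lambda^2,\sigma_i^2)
  +2\tau^2\dv\svt_\lambda(\bY).
\end{equation}
The difficulty lies in the last term. Set
\[
  c=\beta(m-n)+\beta-1,
\]
so that $c=m-n$ for real data and $c=2(m-n)+1$ for complex data.
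Cand\`es, Sing-Long and Trzasko~\cite{CST} proved that
\begin{equation}\label{eq:div-svt}
  \dv\svt_\lambda(\bY)=\sum_{i=1}^n\Big[\ind(\sigma_i>\lambda)
  +c\Big(1-\frac{\lambda}{\sigma_i}\Big)_+\Big]
  +2\beta\sum_{i\ne j}\frac{\sigma_i(\sigma_i-\lambda)_+}{\sigma_i^2-\sigma_j^2}
\end{equation}
if $\bY$ is simple, has full rank, and does not have $\lambda$ as a
singular value. Sums over $i\ne j$ run over ordered pairs in
$\{1,\dots,n\}$.

\subsection{Extensions}

Formula \eqref{eq:div-svt} is a special case of the main theorem
of~\cite{CST}. Given $f_1,\dots,f_n:[0,\infty)\to\R$, define the
\emph{spectral function}
\begin{equation}\label{eq:spectral}
  f(\bY)=\sum_{i=1}^n f_i(\sigma_i)\,\bu_i\bv_i^*.
\end{equation}
For some $\bY$ this may depend on the SVD used, so we fix one SVD for
each matrix in an arbitrary way. When all the $f_i$ equal one function
$\varphi$, we write $\varphi(\bY)$ for $f(\bY)$. The theorem says that
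at a simple matrix $\bX$ of full rank, with singular values $\sigma_i$,
\begin{equation}\label{eq:main}
  \dv f(\bX)=\sum_{i=1}^n\Big[f_i'(\sigma_i)+c\,\frac{f_i(\sigma_i)}{\sigma_i}\Big]
  +2\beta\sum_{i\ne j}\frac{\sigma_if_i(\sigma_i)}{\sigma_i^2-\sigma_j^2}.
\end{equation}
The real and complex cases are Theorems~4.3 and~4.5
of~\cite{CST}.\footnote{The arXiv statement of Theorem~4.3 has
  $f_i'(\sigma_i)/\sigma_i$ in place of $f_i(\sigma_i)/\sigma_i$. This
  is a misprint: the computation in its proof yields \eqref{eq:main},
  and the printed version fails for the identity map.} Theorem~4.6
there extends the formula to all matrices when the $f_i$ coincide and
vanish at $0$.

Our purpose is to prove these three theorems by one short argument. The
right side of \eqref{eq:main} involves only the $2n$ numbers
$f_i(\sigma_i)$ and $f_i'(\sigma_i)$, and we show that the same is true
of the left side. A single odd polynomial can match all these numbers.
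By linearity it is then enough to treat the product
$\bX\bX^*\bX\cdots\bX^*\bX$.

\subsection{Connections to other works}

The proof in~\cite{CST} invokes eigenvalue perturbation theory to show
that the SVD is differentiable, solves linear systems for the
differentials of its three factors, and adds up their contributions.
The complex case takes a second computation, in which the phases of the
singular vectors are undetermined, and repeated singular values take a
limiting argument. For real estimators of gradient type, a risk formula
of this kind goes back to Stein~\cite{Stein74}; Matsuda~\cite{Matsuda}
recovers it by differentiating the eigenvalues and eigenvectors of
$\bX^*\bX$. Similar formulas for regression appear
in~\cite{Mukherjee}.

Another route starts from a general differentiation theorem. Mazumder
and Weng~\cite{MW} obtain the real formula at every matrix, for a common
rule $\varphi$, by embedding $\bX$ in a symmetric matrix and applying a
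theorem of Shapiro on directional derivatives of matrix functions.
Noferini~\cite{Noferini} finds the whole differential of
$\bX\mapsto\varphi(\bX)$, from which one can take the trace. On this
route the work is contained in the differentiation theorem. Our proof
needs no such theorem.

The tools we use are not new. Treating monomials first is a classical
way to prove the Daleckii--Krein formula for Hermitian
matrices~\cite[Section~V.3]{Bhatia}, and interpolation is standard in
the theory of matrix functions~\cite[Chapter~6]{HJ}. Odd polynomials
are commonly used to represent functions of singular values, see for
example~\cite{CS}. The closest precedents for our
Lemma~\ref{lem:tangent} are the interpolation theorems for such
functions and their derivatives in~\cite{Noferini}, and a lemma of
Carlsson~\cite[Lemma~2.6]{Carlsson}. The latter shows, by the estimate
we use, that two functions of a Hermitian matrix have the same
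differential if they agree to first order on the spectrum. Carlsson
then continues with contour integrals and eigenvector expansions. What
we add is the combination of this estimate with an odd interpolant that
replaces all the $f_i$ at once. After that step, differentiability is
automatic and only the diagonal of one Jacobian remains to be read off.
We have not found this proof of \eqref{eq:main} in the literature.

\subsection{Content}

Section~\ref{sec:sure} deduces the risk estimate from the divergence
formula. Its arguments are known and are included for completeness.
Section~\ref{sec:general}, which does not depend on it, contains the new
proof. Section~\ref{sec:discussion} closes with two remarks.

\section{SURE Formulas for Singular Value Thresholding}
\label{sec:sure}

We begin with Stein's identity, in the form needed for Lipschitz
estimators.

\begin{proposition}[\cite{Stein81}]\label{prop:stein}
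  Let $F:\R^N\to\R^N$ be Lipschitz. Then $\dv F=\sum_k\partial_kF_k$
  exists almost everywhere and is the weak divergence of $F$. If
  $y\sim\mathcal{N}(x,\tau^2I)$, then
  \[
    \ev\|F(y)-x\|^2=\ev\big\{-N\tau^2+\|F(y)-y\|^2+2\tau^2\dv F(y)\big\}.
  \]
\end{proposition}

\begin{proof}
  On each line parallel to the $k$th axis, $F_k$ is absolutely
  continuous with bounded derivative, so we may integrate by parts along
  these lines and use Fubini's theorem. Against a test function, this
  shows that $\partial_kF_k$ is the weak derivative. Against the
  Gaussian density, it gives
  $\ev\{(y_k-x_k)F_k(y)\}=\tau^2\ev\,\partial_kF_k(y)$; the boundary
  terms vanish because $F$ grows at most linearly. Now take expectations
  in
  \[
    \|F(y)-x\|^2=\|F(y)-y\|^2+2\iprod{F(y)-x}{y-x}-\|y-x\|^2.\qedhere
  \]
\end{proof}

The next lemma is due to Andersson, Carlsson and Perfekt~\cite{ACP}. We
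prove it by the usual argument for Hermitian
matrices~\cite[Section~VII.5]{Bhatia}.

\begin{lemma}\label{lem:lip}
  If $\varphi:[0,\infty)\to\R$ is $L$-Lipschitz and $\varphi(0)=0$, then
  $\|\varphi(\bX)-\varphi(\bY)\|_F\le L\|\bX-\bY\|_F$ for all
  $\bX,\bY\in\K^{m\times n}$.
\end{lemma}

\begin{proof}
  The odd extension of $\varphi$ is $L$-Lipschitz on $\R$. The Hermitian
  matrix
  \[
    D(\bY)=\begin{bmatrix}\vc{0}&\bY\\ \bY^*&\vc{0}\end{bmatrix}
  \]
  has the orthogonal eigenvectors $(\bu_i,\pm\bv_i)$ with eigenvalues
  $\pm\sigma_i$, and vanishes on their orthogonal complement. Hence
  $D(\varphi(\bY))$ is obtained from $D(\bY)$ by applying $\varphi$ to
  the eigenvalues. Let $(\vc{x}_k)$ and $(\vc{y}_l)$ be orthonormal
  eigenbases of $D(\bX)$ and $D(\bY)$, with eigenvalues $a_k$ and $b_l$.
  Then
  \[
    \big|\vc{x}_k^*D\big(\varphi(\bX)-\varphi(\bY)\big)\vc{y}_l\big|
    =|\varphi(a_k)-\varphi(b_l)|\,|\vc{x}_k^*\vc{y}_l|
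    \le L|a_k-b_l|\,|\vc{x}_k^*\vc{y}_l|
    =L\big|\vc{x}_k^*D(\bX-\bY)\vc{y}_l\big|.
  \]
  Square, sum over $k$ and $l$, and use
  $\|D(\cdot)\|_F^2=2\|\cdot\|_F^2$.
\end{proof}

The risk estimate is now a corollary of Theorem~\ref{thm:main}, which is
proved in the next section.

\begin{corollary}\label{cor:sure}
  Let $f$ be a Lipschitz spectral function such that each $f_i$ is
  differentiable almost everywhere. Then \eqref{eq:main} holds almost
  everywhere and gives the weak divergence of $f$. In the model
  \eqref{eq:model},
  \[
    \sure(f)(\bY)=-\beta mn\tau^2+\sum_{i=1}^n\big(f_i(\sigma_i)-\sigma_i\big)^2
    +2\tau^2\dv f(\bY)
  \]
  is an unbiased estimate of $\ev\|f(\bY)-\bX^0\|_F^2$. The hypotheses
  hold if all the $f_i$ equal a Lipschitz function $\varphi$ with
  $\varphi(0)=0$. In particular, \eqref{eq:sure-svt} with the divergence
  \eqref{eq:div-svt} is unbiased for the risk of $\svt_\lambda$.
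\end{corollary}

\begin{proof}
  Almost every $\bY$ is simple and has full rank, since the determinant
  of $\bY^*\bY$ and the discriminant of its characteristic polynomial
  are nonzero polynomials in the real coordinates of $\bY$. If
  $Z\subset(0,\infty)$ is a Borel null set, then
  $\{\bY:\sigma_i(\bY)\in Z\}$ meets each ray from the origin in a null
  set, because $\sigma_i(t\bY)=t\sigma_i(\bY)$ for $t>0$. By polar
  coordinates, this set is null. Thus Theorem~\ref{thm:main} applies at
  almost every matrix, and Proposition~\ref{prop:stein} with
  $N=\beta mn$ gives the first two assertions. The others follow from
  Lemma~\ref{lem:lip}, with $\varphi(s)=(s-\lambda)_+$ in the case of
  $\svt_\lambda$.
\end{proof}

\section{Differentiability of Spectral Functions: The Divergence Formula}
\label{sec:general}

Fix $\bX=\sum_{i=1}^n\sigma_i\bu_i\bv_i^*\in\K^{m\times n}$. Apart from
the existence of the SVD, we use two elementary facts.
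\begin{itemize}
\item \emph{Hermite interpolation.} The values and slopes of a real
  polynomial can be prescribed at any $q$ distinct real points. Indeed,
  on polynomials of degree less than $2q$ the linear map to these $2q$
  numbers is injective, hence onto.
\item \emph{Weyl's inequality.} For all $\bH$ and $i$,
  $|\sigma_i(\bX+\bH)-\sigma_i(\bX)|\le\|\bH\|_F$. This is immediate
  from the formula
  $\sigma_i(\bX)=\max_{\dim S=i}\,\min_{\bv\in S,\,\|\bv\|=1}\|\bX\bv\|$.
\end{itemize}

\subsection{Reduction to odd polynomials}

For $p(s)=s^{2k+1}$, every SVD of $\bY$ gives
\begin{equation}\label{eq:monomial}
  p(\bY)=\bY(\bY^*\bY)^k.
\end{equation}
So for any odd real polynomial $p$, the spectral function $p(\bY)$ is a
polynomial in the real coordinates of $\bY$, and is differentiable
everywhere.

\begin{lemma}\label{lem:tangent}
  Let each $f_i$ be differentiable at $\sigma_i$ (from the right if
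  $\sigma_i=0$). Assume that $\bX$ is simple and has full rank, or else
  that the $f_i$ coincide and vanish at $0$. Then there is an odd real
  polynomial $p$ with
  \begin{equation}\label{eq:match}
    p(\sigma_i)=f_i(\sigma_i),\qquad p'(\sigma_i)=f_i'(\sigma_i),\qquad i=1,\dots,n.
  \end{equation}
  Moreover, $f$ is differentiable at $\bX$ and
  $\diff f_{\bX}=\diff p_{\bX}$.
\end{lemma}

\begin{proof}
  Prescribe the value $\pm f_i(\sigma_i)$ and the slope $f_i'(\sigma_i)$
  at the point $\pm\sigma_i$. Under either assumption, no point receives
  conflicting data. If $P$ interpolates these data, so does its odd part
  $p(s)=(P(s)-P(-s))/2$, which proves \eqref{eq:match}.

  By \eqref{eq:match}, $f(\bX)=p(\bX)$ and
  $(f_i-p)(s)=o(|s-\sigma_i|)$ as $s\to\sigma_i$. The matrices
  $f(\bX+\bH)$ and $p(\bX+\bH)$ are formed from the same singular
  vectors, so Weyl's inequality gives
  \[
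    \|f(\bX+\bH)-p(\bX+\bH)\|_F^2
    =\sum_{i=1}^n\big|(f_i-p)\big(\sigma_i(\bX+\bH)\big)\big|^2=o(\|\bH\|_F^2).
  \]
  Thus $f-p$ is differentiable at $\bX$ with differential zero.
\end{proof}

\subsection{The real and complex cases}

For a scalar function $\varphi$ with $\varphi(0)=0$, we read
$\varphi(s)/s$ as $\varphi'(0)$ when $s=0$. For $s,t\ge0$, set
\[
  Q_\varphi(s,t)=\frac{s\varphi(s)-t\varphi(t)}{s^2-t^2}\quad(s\ne t),
  \qquad
  Q_\varphi(s,s)=\frac12\Big(\varphi'(s)+\frac{\varphi(s)}{s}\Big).
\]

\begin{lemma}\label{lem:poly}
  For every odd real polynomial $p$ and every $\bX\in\K^{m\times n}$,
  \begin{equation}\label{eq:poly}
    \dv p(\bX)=\sum_{j=1}^n\Big[p'(\sigma_j)+c\,\frac{p(\sigma_j)}{\sigma_j}\Big]
    +\beta\sum_{i\ne j}Q_p(\sigma_i,\sigma_j).
  \end{equation}
\end{lemma}

\begin{proof}
  Both sides are linear in $p$, so let $p(s)=s^{2k+1}$. Then
  $Q_p(s,t)=\sum_{a+b=k}s^{2a}t^{2b}$ for all $s,t\ge0$, where $a,b$ are
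  nonnegative integers and $0^0=1$. The product rule applied to
  \eqref{eq:monomial} gives
  \begin{equation}\label{eq:product}
    \diff p_{\bX}[\bH]=\sum_{a+b=k}(\bX\bX^*)^a\,\bH\,(\bX^*\bX)^b
    +\sum_{a+b=k-1}(\bX\bX^*)^a\,\bX\bH^*\bX\,(\bX^*\bX)^b.
  \end{equation}
  Complete $\bu_1,\dots,\bu_n$ to an orthonormal basis
  $\bu_1,\dots,\bu_m$ of $\K^m$, and put $\sigma_i=0$ for $i>n$. We
  evaluate \eqref{eq:def-div} in the orthonormal basis
  \[
    \bH=\epsilon\,\bu_i\bv_j^*,\qquad 1\le i\le m,\quad 1\le j\le n,
  \]
  where $\epsilon=1$ if $\K=\R$ and $\epsilon\in\{1,\sqrt{-1}\}$ if
  $\K=\C$.

  Since $\bX\bX^*\bH=\sigma_i^2\bH$ and $\bH\bX^*\bX=\sigma_j^2\bH$, the
  first sum in \eqref{eq:product} is $Q_p(\sigma_i,\sigma_j)\bH$. Next,
  $\bX\bH^*\bX$ vanishes for $i>n$ and equals
  $\bar\epsilon\,\sigma_i\sigma_j\bu_j\bv_i^*$ for $i\le n$. Hence the
  second sum is orthogonal to $\bH$ if $i\ne j$. If $i=j$, it equals
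  $k\sigma_j^{2k}\bH$ for $\epsilon=1$ and $-k\sigma_j^{2k}\bH$ for
  $\epsilon=\sqrt{-1}$. As $Q_p(s,s)=(k+1)s^{2k}$ and $Q_p(0,s)=s^{2k}$,
  we obtain
  \begin{equation}\label{eq:diagonal}
    \iprod{\bH}{\diff p_{\bX}[\bH]}=
    \begin{cases}
      (2k+1)\sigma_j^{2k}=p'(\sigma_j), & i=j,\ \epsilon=1,\\
      \sigma_j^{2k}=p(\sigma_j)/\sigma_j, & i=j,\ \epsilon=\sqrt{-1},\\
      \sigma_j^{2k}=p(\sigma_j)/\sigma_j, & i>n,\\
      Q_p(\sigma_i,\sigma_j), & i\ne j,\ i\le n.
    \end{cases}
  \end{equation}
  For each $j$, the first case occurs once and the next two together
  occur $(\beta-1)+\beta(m-n)=c$ times. The last case occurs $\beta$
  times for each pair $(i,j)$. Summing gives \eqref{eq:poly}.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.3 and 4.5]{CST}}]\label{thm:main}
  Let $\bX\in\K^{m\times n}$ be simple and of full rank, and let each
  $f_i$ be differentiable at $\sigma_i$. Then the spectral function
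  \eqref{eq:spectral} is differentiable at $\bX$, and its divergence is
  given by \eqref{eq:main}.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:tangent}, $f$ is differentiable at $\bX$ and
  $\dv f(\bX)=\dv p(\bX)$. Pairing $(i,j)$ with $(j,i)$ shows that
  $\sum_{i\ne j}Q_p(\sigma_i,\sigma_j)
  =2\sum_{i\ne j}\sigma_ip(\sigma_i)/(\sigma_i^2-\sigma_j^2)$.
  Substituting \eqref{eq:match} into \eqref{eq:poly} therefore gives
  \eqref{eq:main}.
\end{proof}

The choice $f_i(s)=(s-\lambda)_+$ gives \eqref{eq:div-svt}.

\subsection{Repeated and vanishing singular values}

For a common rule $\varphi$, neither lemma requires $\bX$ to be simple
or of full rank. The formula at an arbitrary matrix therefore needs no
passage to the limit.

\begin{theorem}[{cf.\ \cite[Theorem 4.6]{CST}}]\label{thm:all}
  Let $\bX\in\K^{m\times n}$ have distinct singular values
  $s_1,\dots,s_\kappa\ge0$ with multiplicities $d_1,\dots,d_\kappa$. Let
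  $\varphi:[0,\infty)\to\R$ vanish at $0$ and be differentiable at each
  $s_k$. Then the spectral function $\varphi$ is differentiable at
  $\bX$, and
  \begin{multline}\label{eq:all}
    \dv\varphi(\bX)=\sum_{k=1}^{\kappa}
    \left[\left(d_k+\beta\binom{d_k}{2}\right)\varphi'(s_k)
    +\left(c\,d_k+\beta\binom{d_k}{2}\right)\frac{\varphi(s_k)}{s_k}\right]\\
    +2\beta\sum_{\substack{k,l=1\\ k\ne l}}^{\kappa}d_kd_l\,
    \frac{s_k\varphi(s_k)}{s_k^2-s_l^2},
  \end{multline}
  where $\varphi(s_k)/s_k$ means $\varphi'(0)$ if $s_k=0$. If $\varphi$
  is continuously differentiable on $[0,\infty)$, the divergence is
  continuous on $\K^{m\times n}$, so that \eqref{eq:all} is the
  continuous extension of \eqref{eq:main}.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:tangent} and~\ref{lem:poly}, the spectral function
  is differentiable at $\bX$ and \eqref{eq:poly} holds with $\varphi$ in
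  place of $p$. There are $2\binom{d_k}{2}$ ordered pairs $i\ne j$ with
  $\sigma_i=\sigma_j=s_k$, and for $k\ne l$ there are $d_kd_l$ pairs with
  $(\sigma_i,\sigma_j)=(s_k,s_l)$. Collecting terms gives
  \eqref{eq:all}.

  For continuity, extend $\varphi$ to an odd $C^1$ function on $\R$. Its
  divided difference
  $\varphi[s,t]=\int_0^1\varphi'(t+\theta(s-t))\,\diff\theta$ is
  continuous on $\R^2$, and for $s,t\ge0$,
  \[
    \frac{\varphi(s)}{s}=\varphi[s,0],\qquad
    Q_\varphi(s,t)=\frac{\varphi[s,t]+\varphi[s,-t]}{2}.
  \]
  So each term of \eqref{eq:poly}, with $\varphi$ in place of $p$, is
  continuous in the singular values. These are continuous in $\bX$ by
  Weyl's inequality.
\end{proof}

The last assertion requires continuity of $\varphi'$, which is also used
in the proof in~\cite{CST}. Indeed, for real $1\times1$ matrices the
divergence at $x$ is $\varphi'(|x|)$.

\section{Discussion}
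\label{sec:discussion}

It is observed in~\cite{CST} that the complex divergence is not twice
the real one. The diagonal entries \eqref{eq:diagonal} show why. Passing
from $\R$ to $\C$ duplicates every entry with $i\ne j$. The new
direction $\sqrt{-1}\,\bu_j\bv_j^*$, however, turns the phase of the
$j$th term of the SVD without changing its size to first order. It
contributes $f_j(\sigma_j)/\sigma_j$ instead of a second copy of
$f_j'(\sigma_j)$, and it does so even when $m=n$.

Theorem~\ref{thm:main} is a pointwise statement, and it asks for a
derivative of each $f_i$ at one point only. Unbiasedness is a global
matter and needs more, such as the Lipschitz condition of
Corollary~\ref{cor:sure} or Stein's weak differentiability and
integrability conditions. Hard thresholding, for instance, satisfies
\eqref{eq:main} almost everywhere, yet the resulting risk estimate is
biased. We refer to~\cite{Hansen,MW} for the treatment of discontinuous
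estimators.

\end{document}
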